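\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\p}{{\mathbf P}}
\newcommand{\Ol}{{\mathcal O}}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Loc}{\mathrm{Locus}}
\newcommand{\pf}{\medskip\noindent{\bf Proof}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\begin{document}

\title{Vector bundle adjunction in positive characteristic:\\ corank two and scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In positive characteristic, we list the pairs formed by a smooth projective $n$-fold $X$ and an ample vector bundle $E$ of rank $n-2$ for which $K_X+\det E$ is not nef. For every rank $r\geq n/2$ we also characterize the scrolls among the pairs whose adjoint bundle is not nef. The fibrations which occur are constructed directly, without a contraction theorem.
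\end{abstract}

\section{Introduction}

Throughout, $k$ is an algebraically closed field, $X$ is a smooth projective variety of dimension $n$ over $k$, and $E$ is an ample vector bundle of rank $r$ on $X$.

Adjunction theory asks for the pairs $(X,E)$ such that $K_X+\det E$ is not nef. Over $\C$ the answer rests on Kodaira vanishing and on the contraction theorem. In positive characteristic the following two results are available.

\medskip\noindent
{\bf Theorem} (Kachi--Koll\'ar \cite{KK}).
{\it If $H$ is an ample line bundle and $K_X+(n-1)H$ is not nef, then $X$ is a projective space, a quadric, or a scroll over a curve.}

\medskip\noindent
{\bf Theorem} (Andreatta \cite{An}).
{\it Suppose that $K_X+\det E$ is not nef. If $r\geq n$, then $(X,E)=(\p^n,\Ol(1)^n)$. If $r=n-1$, then either $X=\p^n$ and $E$ is $\Ol(1)^{n-1}$ or $\Ol(2)\oplus\Ol(1)^{n-2}$, or $X$ is a quadric and $E=\Ol(1)^{n-1}$, or $X$ is a scroll over a curve and $E$ is $\Ol(1)^{n-1}$ on its fibers.}

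\medskip
Our main result treats the next rank. Here singular fibers, two-dimensional bases and birational contractions appear.

\begin{theorem}\label{A}
Let $\mathrm{char}\,k=p>0$, $n\geq4$ and $r=n-2$. Then $K_X+\det E$ fails to be nef exactly in the following cases.
\begin{itemize}
\item[a)] $X=\p^n$ and $E=\bigoplus\Ol(a_i)$, with $a_i\geq1$ and $\sum a_i\leq n$.
\item[b)] $X$ is a quadric and $E$ is $\Ol(1)^{n-2}$ or $\Ol(2)\oplus\Ol(1)^{n-3}$; or $X$ is a four-dimensional quadric and $E={\mathcal S}(2)$, where ${\mathcal S}$ is a spinor bundle with $c_1({\mathcal S})=-1$.
\item[c)] $\rho(X)=1$, $-K_X\equiv(n-1)H$ for an ample line bundle $H$, and $E\otimes H^{-1}$ becomes trivial on a finite cover of $X$.
\item[d)] $X$ is the projectivization of a bundle of rank $n$ on a smooth curve, and $E$ is $\Ol(1)^{n-2}$ or $\Ol(2)\oplus\Ol(1)^{n-3}$ on the fibers.
\item[e)] $X$ is a divisor of relative degree two in a $\p^n$-bundle over a smooth curve, all its fibers are normal quadrics, and $E(-1)$ is pulled back from the curve.
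\item[f)] $X$ is the projectivization of a bundle of rank $n-1$ on a smooth projective surface, and $E(-1)$ is pulled back from the surface.
\item[g)] $X$ is the blow-up of a smooth projective variety at a point, and $E$ is $\Ol(1)^{n-2}$ on the exceptional divisor.
\end{itemize}
\end{theorem}

There is no restriction on $p$, and $E$ need not be spanned. Over $\C$ the corresponding list is due to Zhang \cite{Zha} and Maeda \cite{Ma}. It has the same cases, but there the bundle in c) is known to be trivial; we return to this in the last section. Taking $E=H^{\oplus(n-2)}$ carries over to positive characteristic the description by Fujita and Ionescu of the polarized manifolds with $K_X+(n-2)H$ not nef \cite{Fu87,Io}. For $n=3$ one has Koll\'ar's classification of extremal rays \cite{Ko91}.

For scrolls the rank can be much smaller. Let $R$ be an extremal ray with $(K_X+\det E)\cdot R<0$. Let $V$ be an irreducible component of the space of rational curves whose members have minimal degree among the rational curves in $R$. The {\it $V$-class} of a point is the union of the chains of curves of $V$ through it. Its dimension is the largest dimension of a locus swept out by such chains of bounded length.

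\begin{theorem}\label{B}
Let $k$ have any characteristic, and let $r\geq n/2$. The $V$-class of every point lying on a curve of $V$ has dimension at least $r$. If equality holds for one such point, then $X$ is the projectivization of a bundle of rank $r+1$ on a smooth projective variety $Y$, the projection is the contraction of $R$, and $E(-1)$ is pulled back from $Y$.

The same holds for $r=(n-1)/2$, provided that $R$ admits a contraction.
\end{theorem}

For $r=n$ and $r=n-1$ this gives the first assertion and the scroll case of Andreatta's theorem. The statement is false for $r=(n-2)/2$. In the last section we give this example, and we show that the conjecture on uniform bundles proposed in \cite{An} fails in every positive characteristic.

\section{Proofs}

We follow \cite{Ko96} for rational curves. An {\it unsplit family} on a projective variety $F$ consists of a $\p^1$-bundle $\pi:U\to M$ over a normal projective variety and a morphism $\ev:U\to F$ which maps every fiber birationally onto its image, each image occurring finitely often. It is {\it covering} if $\ev$ is onto. We write $\Loc(V_x)$ for the union of the curves of a family $V$ through $x$. We use the following facts.

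\begin{itemize}
\item[(A)] By bend and break, an $s$-dimensional set of curves through $x$ in an unsplit family sweeps out a set of dimension $s+1$. If $V$ is an unsplit component of the space of rational curves on $X$, of anticanonical degree $l$, then $\dim M\geq n+l-3$. Hence every component of $\Loc(V_x)$ has dimension at least $l-1+\mathrm{codim}\,\ev(U)$ \cite[IV.2.6]{Ko96}.
\item[(B)] If a closed set is connected by chains of bounded length from finitely many unsplit families, then each curve in it is numerically a rational combination of curves of these families \cite[IV.3.13.3]{Ko96}.
\item[(C)] For a covering unsplit family $V$ on $X$, there is a proper morphism $X^0\to Z^0$ from a dense open subset whose fibers are $V$-classes, connected by chains of bounded length \cite[IV.4.16]{Ko96}. After Stein factorization and shrinking, it is flat, $Z^0$ is smooth, and $k(Z^0)$ is algebraically closed in $k(X)$. We call it the {\it quotient} by $V$.
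\item[(D)] Let $H$ be an ample line bundle on an integral projective scheme $F$ of dimension $d$, with $h^0(H)\geq d+H^d$. If $H^d=1$, then $(F,H)=(\p^d,\Ol(1))$. If $H^d=2$, then $H$ embeds $F$ as a quadric, which is normal. This is Fujita's theorem on $\Delta$-genus zero, valid in every characteristic \cite{Fu82}.
\end{itemize}

\begin{lemma}\label{triv}
If a projective variety is connected by chains of bounded length from an unsplit family, then a bundle which is trivial on the curves of the family becomes trivial on a finite cover. On a projective space, or on a normal quadric of dimension at least three, a bundle which is trivial on all lines is trivial.
\end{lemma}

\pf. The pull-back of the bundle to $U$ comes from $M$. So on the space of chains its pull-backs by the two end points are isomorphic. Fix the first point, take a component which dominates the variety by the last point, and apply Stein factorization.

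In the second assertion the bundle is therefore trivial on all rational curves. On a smooth separably rationally connected projective variety, such a bundle is trivial \cite{BdS}. A singular quadric is a cone. Its blow-up at a point of the vertex is a $\p^1$-bundle with a contracted section, so the pull-back of the bundle is trivial. By normality so is the bundle.
\qed

The next lemma adapts to vector bundles an idea of Kebekus on singular rational curves \cite{Ke}. From now on $\Sigma$ denotes the exceptional divisor of the blow-up at a smooth point $x$, and we omit pull-backs.

\begin{lemma}\label{sesh}
Let $V$ be a covering unsplit family on a projective variety $F$, and let $G$ be an ample vector bundle on $F$. For $u\in U$, let $G_u^+\subset G_{\ev(u)}$ be the subspace given by the summands of degree at least two on the fiber of $\pi$ through $u$. Suppose that $G_u^+$ is always a proper subspace, and that it is constant along every irreducible curve contracted by $\ev$.

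Let $h$ be an ample $\Q$-divisor of degree one on $V$, and let $x$ be general. Then $h-\Sigma$ is nef and not big on the strict transform of each component of $\Loc(V_x)$.
\end{lemma}

\pf. Consider the projective scheme of triples $(t,\mathfrak d,z)$, where $\mathfrak d\subset U_t$ has length two and is mapped to the reduced point $z\in F$. It is finite over $M$. We claim that it does not dominate $F$ through $z$.

Suppose that a component does. The pull-back of $U$ to this component has dimension greater than $\dim F$, so each of its points lies on a complete curve contracted by $\ev$. On $U_t$ all summands of $G$ have positive degree. Hence the sections whose restriction to $\mathfrak d$ comes from $G_z$ generate $G$ along $\mathfrak d$, and so also at some point $u\notin\mathfrak d$. Let $T$ be the normalization of a contracted curve through $(t,\mathfrak d,z,u)$, and let $y\in F$ be its image.

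We obtain a ruled surface $\pi:S\to T$ with two-dimensional image in $F$ and with a section contracted to $y$. This is the only contracted curve of $S$. It is not a component of $\mathfrak d$, so $z:T\to F$ is not constant. The inverse image $\mathcal W\subset\pi_*G$ of $z^*G\subset\pi_*(G|_{\mathfrak d})$ fits in an exact sequence
$$0\to\pi_*G(-\mathfrak d)\to\mathcal W\to z^*G\to0 .$$
Evaluation along the contracted section gives a generically surjective map $\mathcal W\to G_y\otimes\Ol_T$. It sends $\pi_*G(-\mathfrak d)$ into the constant subspace $G_u^+$. Thus the ample bundle $z^*G$ has a nonzero map to a trivial bundle, which is absurd. The claim follows.

Now pull $U$ back to a component of $\ev^{-1}(x)$, and let $\sigma$ be the tautological section. By the claim, $\sigma$ is the scheme-theoretic inverse image of $x$. So the $\p^1$-bundle maps to the blow-up, and $\Sigma$ pulls back to $\sigma$. The class $h-\sigma$ has degree zero on the fibers and thus comes from the base. It is nef on $\sigma$, because $-\Sigma|_\Sigma$ is ample. Therefore $h-\Sigma$ is nef on the image, which is covered by curves of degree zero.
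\qed

In place of vanishing theorems we use the trace of Frobenius, as in the work of Musta\c t\u a and Schwede on Seshadri constants \cite{MS}. We need a version which allows a fixed part.

\begin{lemma}\label{trace}
Let $\mathrm{char}\,k=p>0$. Let $F$ be a normal projective variety of dimension $d$, let $H$ be a Cartier divisor, and let $\Delta\geq0$ be a divisor with $K_F+\Delta$ $\Q$-Cartier. Let $x\notin\Delta$ be a smooth point. Suppose that, for an integer $j\geq0$,
$$H-K_F-\Delta-(d+j)\Sigma\equiv A+\Gamma,$$
where $A$ is ample and $\Gamma$ is an effective $\Q$-Cartier $\Q$-divisor not containing $\Sigma$. Let $\gamma$ be the degree of $\Gamma|_\Sigma$.

If $\gamma<j+1$, then $H$ has a section of multiplicity exactly $j$ at $x$. If $\gamma<1$, then every nonzero form of degree $j$ is the leading form at $x$ of a section of $H$.
\end{lemma}

\pf. Let $q$ be a large power of $p$, and choose $K_F$ away from $x$. Fix $s$ such that $s(K_F+\Delta)$ and $s\Gamma$ are Cartier. Fix also a Cartier divisor $T$ away from $x$ with $T\geq iK_F$ for $0\leq i<s$. Put
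$$D_q=-\lfloor(q-1)/s\rfloor\, s(K_F+\Delta)-T\leq(1-q)K_F,
\qquad \Gamma_q=\lfloor q/s\rfloor\, s\Gamma .$$
The class of $L_q=qH+D_q-(qj+(q-1)d)\Sigma-\Gamma_q$ differs from $qA$ by a bounded amount. Fujita's vanishing theorem gives $H^1(L_q-\Sigma)=0$. Let $g_q$ be the equation of $\Gamma_q|_\Sigma$, a form of degree at most $q\gamma$. Then every nonzero multiple of $g_q$ of degree $qj+(q-1)d$ is the leading form of a section of $qH+(1-q)K_F$.

The trace of Frobenius is a $q^{-1}$-linear map
$$H^0(F,qH+(1-q)K_F)\to H^0(F,H).$$
In local coordinates $y_1,\dots,y_d$, it sends $y^{qa+(q-1){\bf 1}}$ to $y^a$ and kills the other monomials; here ${\bf 1}=(1,\dots,1)$. Choose a monomial $y^{qa+b}$ of $g_q$, with $0\leq b_i<q$. Then $|a|\leq\gamma$, so $|a|\leq j$. For any form $g$ of degree $j-|a|$, the trace of $g_q\,y^{(q-1){\bf 1}-b}g^q$ is $g'g$, where $g'$ is a fixed nonzero form of degree $|a|$. Terms of higher order have trace of order greater than $j$. This proves the first assertion. If $\gamma<1$ then $a=0$, which proves the second.
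\qed

Part i) of the next proposition is in essence in \cite{KK}. For related results on Fano varieties see \cite{Zhu}.

\begin{proposition}\label{rec}
Let $\mathrm{char}\,k=p>0$. Let $F$ be a normal projective variety of dimension $d$, with an ample line bundle $H$ and a covering unsplit family $V$ of $H$-degree one. Suppose that $K_F+\Delta$ is Cartier and numerically equivalent to $-aH$, for an effective integral divisor $\Delta$. Let $x$ be general.
\begin{itemize}
\item[i)] If $a\geq d+1$ and $\Loc(V_x)=F$, then $(F,H)=(\p^d,\Ol(1))$, $a=d+1$ and $\Delta=0$.
\item[ii)] If $a=d$, $\dim\Loc(V_x)\geq d-1$, and $F$ is $\Q$-factorial with $\rho(F)=1$, then either $(F,H)=(\p^d,\Ol(1))$, or $H$ embeds $F$ as a quadric and $\Delta=0$.
\end{itemize}
\end{proposition}

\pf. Put $\delta=H^d$, and apply Lemma \ref{sesh} with $G=H$. If $\Loc(V_x)=F$, it says that $H-\Sigma$ is nef and $\delta=1$. Whenever $H-\Sigma$ is nef, $H-t\Sigma$ is ample for $0<t<1$. In case i), Lemma \ref{trace} thus applies with $\Gamma=0$ and $j=0,1$. So $h^0(H)\geq d+1$, and (D) gives i).

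In case ii), suppose that $\Loc(V_x)\neq F$. It contains a prime divisor $B\equiv bH$. Its strict transform satisfies $(H-\Sigma)^{d-1}\cdot\tilde B=0$, so
$$\tilde B\equiv b(H-\delta\Sigma),\qquad H-\Sigma\equiv b^{-1}\tilde B+(\delta-1)\Sigma .$$
As $H-\Sigma$ is nef on $\tilde B$ and on $\Sigma$, it is nef in this case too.

Suppose that $\delta=1$. Then $\Delta\equiv\theta H$, where $\theta=\Delta\cdot H^{d-1}$ is an integer. Integrality of the Hilbert polynomial shows that $(K_F+(d-1)H)\cdot H^{d-1}=-1-\theta$ is even. Hence $\theta\geq1$. The argument for i), with boundary zero and $-K_F\equiv(d+\theta)H$, gives $(F,H)=(\p^d,\Ol(1))$.

Suppose that $\delta\geq2$, so that $B$ exists. In Lemma \ref{trace} take
$$\Gamma=\lambda b^{-1}\tilde B,\qquad A=(d+1-\lambda)H-(d+j-\lambda\delta)\Sigma,\qquad\gamma=\lambda\delta .$$
The hypotheses hold if $\lambda\geq0$ and
$$\frac{j-1}{\delta-1}<\lambda<\frac{j+1}{\delta}.$$
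Such a $\lambda$ exists for all $j\leq2\delta-2$, and for $j=0,1$ it can be arbitrarily small. So $H$ separates $1$-jets at $x$, and it has a section of multiplicity $2\delta-2\geq2$. Intersecting the strict transform of this section with $(H-\Sigma)^{d-1}$ gives $2\delta-2\leq\delta$. Thus $\delta=2$ and $h^0(H)\geq d+2$. By (D), $F$ is a quadric, and then $\Delta=0$.
\qed

\begin{proposition}\label{fiber}
Let $\mathrm{char}\,k=p>0$. Let $V$ be a covering unsplit family on $X$ of anticanonical degree $l$, with $\dim M\geq n+l-3$, and let $H$ be a line bundle of degree one on $V$. Let $\Phi$ be a general fiber of the quotient and $d=\dim\Phi$. Let $F$ be the normalization of the reduced geometric generic fiber.
\begin{itemize}
\item[i)] If $d=l-1$, then $(\Phi,H)=(\p^d,\Ol(1))$.
\item[ii)] If $d=l\geq3$, then either $H$ embeds $\Phi$ as a normal quadric, or $(F,H)=(\p^d,\Ol(1))$. The second case does not occur when $n-d\leq1$.
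\end{itemize}
\end{proposition}

\pf. By Tanaka's theorem \cite[Theorem 4.2]{Ta}, the pull-back of $K_X$ to $F$ is $K_F+\Delta$ for an effective integral divisor $\Delta$, which can be taken nonzero unless the generic fiber is geometrically normal. By (B), $H$ is ample on $F$ and $K_F+\Delta\equiv-lH$. Over the separable closure of $k(Z^0)$ the generic fiber is regular, and $F$ is purely inseparable over it. Hence $F$ is $\Q$-factorial.

Over the geometric generic point, $V$ splits into conjugate families $V_1,\dots,V_s$. Each is covering, so it lifts to $F$, and $\dim\Loc((V_i)_x)\geq l-1$ by (A). Part i) now follows from Proposition \ref{rec}.

For ii) we check that $\rho(F)=1$. By (B) we may assume that each $\Loc((V_i)_x)$ is a divisor; choose a component $B_i$ of it. The $V_i$ span $N_1(F)$, so $B_1\cdot V_i>0$ for some $i$. As $d\geq3$, the intersection $B_1\cap B_i$ contains a curve. So $V_i\equiv V_1$ by (B), and every curve of $V_1$ meets $B_1$. Hence $F$ is connected by chains from $V_1$, and $\rho(F)=1$. Proposition \ref{rec} gives the alternative.

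If $n-d\leq1$, then $k(X)$ is separable over $k(Z^0)$ by MacLane's theorem. So $\Phi$ is integral, and its degree is that of $F$. It is Gorenstein with $K_\Phi\equiv-dH$, so its sectional genus $g$ satisfies $2g-2=-H^d\cdot\Phi$. The degree is therefore even.
\qed

We next extend a fibration in projective spaces over all of $X$. The obstruction to a jumping fiber comes from the perverse filtration, which we use in the manner of de Cataldo and Migliorini \cite{dCM}. Cohomology has coefficients in $\Q_\ell$, and we omit Tate twists. A complete subvariety of a smooth variety $W$ has a class in $H_c^*(W)$.

\begin{lemma}\label{HL}
Let $\f:\bar X\to\bar Y$ be a surjective morphism of projective varieties of dimensions $m+d$ and $m$, and let $\xi$ be an ample class on $\bar X$. Let $W\subset\bar X$ be a smooth open subset containing a general fiber $\Phi$ and a closed subvariety $Z$ of some fiber. Put $f=\dim Z$ and $c=m+d-f$. If $c\leq d<f$, then $\xi^{f-c}[Z]$ is not a multiple of $\xi^{d-c}[\Phi]$ in $H^*_c(W)$.
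\end{lemma}

\pf. We map these classes to $IH^*(\bar X)$, where $[Z]\neq0$ because $\xi^f[Z]\neq0$. We use the decomposition and hard Lefschetz theorems \cite[5.4.5, 5.4.10]{BBD}, which pass to any algebraically closed field by specialization \cite[\S6]{BBD}. Write $R\f_*IC_{\bar X}=\bigoplus P^b[-b]$ with $P^b$ perverse, and put
$$H^j_b=H^j(\bar Y,P^b)\subset IH^{m+d+j+b}(\bar X),\qquad {\mathcal F}_b=\bigoplus_{j,\ b'\leq b}H^j_{b'}.$$
Let $\eta$ be an ample class on $\bar Y$. Then:
\begin{itemize}
\item[1)] $\eta$ maps $H^j_b$ to $H^{j+2}_b$, injectively if $j<0$;
\item[2)] $\xi{\mathcal F}_b\subset{\mathcal F}_{b+2}$, and $\xi^s:\mathrm{gr}_b\to\mathrm{gr}_{b+2s}$ is injective if $0\leq s\leq-b$;
\item[3)] $H^j_b=0$ if $|j|>\dim\mathrm{Supp}\,P^b$, and $\mathrm{Supp}\,P^b\neq\bar Y$ if $b<-d$.
\end{itemize}
By 3) we have $1\in{\mathcal F}_{-d}$. Since $[\Phi]$ is a multiple of $\eta^m$, it follows that $\xi^{d-c}[\Phi]\in{\mathcal F}_{d-2c}$.

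Let $b$ be the largest index for which $[Z]$ has a nonzero component. That component lies in $H^j_b$ with $j=c-f-b$. As $\eta[Z]=0$, property 1) gives $j\geq0$, that is, $f-c\leq-b$. By 2), $\xi^{f-c}[Z]$ has nonzero image in $\mathrm{gr}_{b+2(f-c)}$.

By 3) we have $j\leq m$, that is, $b\geq d-2f$. Equality would force $\mathrm{Supp}\,P^b=\bar Y$, although $d-2f<-d$. Hence $b+2(f-c)>d-2c$, and $\xi^{f-c}[Z]\notin{\mathcal F}_{d-2c}$.
\qed

\begin{proposition}\label{scroll}
Let $k$ have any characteristic and let $H$ be an ample line bundle on $X$. Let $X^0\to Z^0$ be a proper fibration of a dense open subset, whose general fiber $\Phi$ satisfies $(\Phi,H)=(\p^d,\Ol(1))$. Suppose either that $n\leq2d$, or that $n=2d+1$ and the fibers are contracted by a morphism $\f$ from $X$ onto a projective variety of dimension $n-d$.

Then the fibration extends to a morphism $\pi:X\to Y$ onto a smooth projective variety, $\pi_*H$ is locally free, and $X=\p(\pi_*H)$.
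\end{proposition}

\pf. \step{Step 1: limits of the fibers.}
Let $Y$ be the normalization in $k(Z^0)$ of the closure of the image of $Z^0$ in the Chow variety of $X$. We may assume that $Z^0$ is open in $Y$. Let $P$ be the normalization of the closure of $X^0$ in $X\times Y$, with projections $\eps:P\to X$ and $\pi:P\to Y$. The map $\eps$ is birational and finite on the fibers of $\pi$. The map $\pi$ is equidimensional, hence universally open since $Y$ is normal. Every limit cycle has degree one, so it is irreducible of multiplicity one.

Each geometric fiber of $\pi$ is a finite image of $\p^d$ (compare \cite{HN} over $\C$). To see this, extend $k$ so that the given point of $Y$ is closed, and map to $Y$ a smooth curve which passes through it and meets $Z^0$. The pull-back of $P$ is irreducible; normalize it. The special fiber has degree one and no embedded points, so it is integral. It has $h^0(H)\geq d+1$ by semicontinuity, so it is $\p^d$ by (D). In particular the rational Chow groups of every fiber of $\pi$, closed or not, have rank one in dimensions $0,\dots,d$.

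We will show that $\eps$ is an isomorphism. Suppose that it is not. Since $X$ is smooth, $\eps$ then has an exceptional prime divisor.

\step{Step 2: a substitute for the contraction.}
Assume first that $n\leq2d$. Take a very ample divisor $A$ on $Y$, and put $N=\eps_*\pi^*A$. The Cartier divisor $\eps^*N-\pi^*A$ misses the general fiber. All fibers are irreducible of the same dimension, so it is the pull-back of a $\Q$-divisor on $Y$. That divisor is $\Q$-Cartier, as one sees by taking norms along multisections which are finite near a given point. After replacing $A$ by a multiple, we have $\eps^*N=\pi^*N'$ for a Cartier divisor $N'$.

Let $X^+=\mathrm{Spec}_X\bigoplus_{i\in{\mathbf Z}}\Ol_X(iN)$, and define $P^+$ and $Y^+$ in the same way from $\eps^*N$ and $N'$. Base change gives proper morphisms
$$Y^+\stackrel{\pi}{\longleftarrow}P^+\stackrel{\eps}{\longrightarrow}X^+ .$$
Sections of $A$ give regular functions on $X^+$. These define a morphism $\f$ from $X^+$ to the affine cone over $Y$, and its general fiber is a lift of $\Phi$. Let $\bar Y$ be the projective cone, and let $\bar X$ be the closure of the graph of $\f$ in $\p(\Ol\oplus\Ol(N))\times\bar Y$. Add a boundary section of the $\p^1$-bundle and the hyperplane at infinity to a large multiple of $H$. This gives an ample class $\xi$ on $\bar X$ whose restriction to $X^+$ is a multiple of $H$.

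If $n=2d+1$, we put instead $X^+=\bar X=X$, $P^+=P$, $Y^+=Y$, $\xi=H$, and we use the given $\f$. In both cases $X^+$ is smooth of dimension $n^+\leq2d+1$.

\step{Step 3: a large subvariety of a fiber.}
Let $\Theta\subset P^+$ be an exceptional prime divisor of $\eps$. It does not dominate $Y^+$, so it is a union of fibers of $\pi$. Let $g\geq1$ be the dimension of the general fiber of $\eps|_\Theta$. Let $S_0$ be a general point of $\pi(\Theta)$. Define inductively
$$Z_i=\eps(\pi^{-1}S_i),\qquad S_{i+1}=\pi(Q_i),$$
where $Q_i$ is an irreducible component of $\Theta\cap\eps^{-1}Z_i$ containing $\pi^{-1}S_i$. All these sets are irreducible and complete, and each $Z_i$ is contracted by $\f$. Every component of a fiber of $\eps|_\Theta$ has dimension at least $g$, and $S_0$ is general. Hence $\dim Q_i=\dim Z_i+g$.

The increasing sequences $S_i$ and $Z_i$ stabilize, say at $S$ and $Z$. At that stage $Q_i=\pi^{-1}S$. So, with $f=\dim Z$,
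$$\dim S+d=f+g.$$
Thus $\dim S\geq1$. Being complete, $S$ is finite over $Y$, so it parametrizes infinitely many distinct cycles. Therefore $f>d$. Put $c=n^+-f$, so that $c\leq d$. Every fiber of $Q_i\to S_{i+1}$ has dimension at least
$$d+g-\dim S=2d-f\geq c-1.\eqno(*)$$

\step{Step 4: cycles on $Z$.}
We claim that the class in $H_c^*(X^+)$ of every $c$-cycle on $Z_i$ is a multiple of $H^{d-c}[\Phi]$. The argument is a higher-dimensional version of the proof of (B). For $i=0$ the claim follows from Step 1. Assume it for $Z_i$. It suffices to prove it for $\eps_*\Gamma$, where $\Gamma\subset\pi^{-1}S_{i+1}$ is a subvariety of dimension $c$.

We use induction on the dimension of $T=\pi(\Gamma)$. If $T$ is a point, Step 1 applies. Otherwise $c-\dim T\leq c-1$, so by $(*)$ there is a subvariety $\Gamma'\subset Q_i$ of dimension $c$ with $\pi(\Gamma')=T$. By Step 1, the cycles $\Gamma$ and $a\Gamma'$ have the same class in the generic fiber over $T$, for some $a\in\Q$. Hence $\Gamma-a\Gamma'$ is rationally equivalent on $\pi^{-1}T$ to a $\Q$-cycle lying over a proper closed subset of $T$. Since $\eps(\Gamma')\subset Z_i$, the claim follows.

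Applied to the cycle $H^{f-c}\cdot Z$, the claim contradicts Lemma \ref{HL} with $W=X^+$. So $\eps$ is an isomorphism.

\step{Step 5: the bundle.}
We conclude as in Fujita's lemma \cite[2.12]{Fu87}. The cycle-theoretic fibers of $\pi:X\to Y$ have multiplicity one, so $\pi$ is smooth at a general point of each fiber \cite[I.6.5]{Ko96}. Thus $Y$ is smooth and $\pi$ is flat. The fibers are Cohen--Macaulay, irreducible and generically reduced, hence integral. By semicontinuity and (D), they are all $(\p^d,\Ol(1))$.
\qed

For both theorems we use the following notation. The ray $R$ and the family $V$ are as in the introduction; they exist by Mori's cone theorem. Let $C$ be a curve of $V$, and put $l=-K_X\cdot C$ and $e=\det E\cdot C$. The family $V$ is unsplit, and
$$r\leq e<l\leq n+1.$$
The cone theorem also gives a nef Cartier divisor $D$ which vanishes on $\overline{NE}(X)$ exactly along $R$. Adding a multiple of $D$ makes any line bundle of degree one on $C$ ample. If $l=e+1$, then $-(K_X+\det E)$ has degree one on $C$.

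\pf\ (of Theorem \ref{A}).
In each listed case $K_X+\det E$ is clearly not nef. For the converse, we choose $V$ covering if this is possible.

\step{Step 1: $V$ is not covering} (compare \cite{AO}).
By (A), $l=n-1$ and $e=n-2$, and the curves of $V$ sweep out a prime divisor $\Phi$ with $\Phi=\Loc(V_x)$ for all $x\in\Phi$. All curves in $\Phi$ lie in $R$. Let $H$ be ample of degree one on $C$.

Suppose that $\Phi\cdot C\geq0$, so that $\Phi$ is nef. For rational $t>0$, a multiple of $\Gamma_t=(\Phi+tH)\cdot H^{n-2}$ is represented by a curve through any given point. As $t\to0$, the number $D\cdot\Gamma_t$ tends to zero, while $-K_X\cdot\Gamma_t$ has a positive limit. The Miyaoka--Mori theorem \cite[II.5.8]{Ko96} gives through every point a rational curve $C'$ with
$$D\cdot C'\leq2n\,\frac{D\cdot\Gamma_t}{-K_X\cdot\Gamma_t}<1 .$$
Thus $C'\in R$. By bend and break we may assume that $(n-1)H\cdot C'=-K_X\cdot C'\leq n+1$. As $n\geq4$, we get $H\cdot C'=1$. So curves of minimal degree cover $X$, contrary to the choice of $V$.

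Hence $\Phi\cdot C<0$. Apply Proposition \ref{rec} i) to the normalization of $\Phi$, with $\Delta$ the conductor and $a=n-1-\Phi\cdot C$. The conductor vanishes, so $\Phi=\p^{n-1}$, with normal bundle $\Ol(-1)$. Castelnuovo's criterion and Lemma \ref{triv} give case g).

\smallskip
From now on $V$ is covering. Let $\Phi$ be a general fiber of the quotient, of dimension $d$, where $l-1\leq d\leq n$. If $l=n-1$ and $d=n$, then (B) and Lemma \ref{triv} give case c). In all other cases $d$ equals $l-1$ or $l$. We claim that $\Phi$ is then, respectively, a projective space or a normal quadric. If $l=e+1$, this is Proposition \ref{fiber}. The next two steps treat the remaining values of $(l,e)$.

\step{Step 2: $e=n-2$ and $l\geq n$.}
Here $E$ is $\Ol(1)^r$ on every curve of $V$. Following \cite{AW,An}, we lift the curves to $\p(E)$ by their quotients $\Ol(1)$. The lifts form a covering unsplit family $\hat V$ with $r-1$ more parameters. They have anticanonical degree $l$, and degree one on the tautological bundle $L$. A general fiber $\hat\Phi$ of the quotient by $\hat V$ maps onto $\Phi$, because chains lift. This map is finite by (B). So Proposition \ref{fiber} applies to $\hat V$.

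We exclude the second case of its part ii). There $d=l=n$, and after extending $k$ we have a finite map $\p^n\to X$ under which $h=\frac1r\det E$ pulls back to $\Ol(1)$. The images of the lines form an unsplit family which joins any two points and on which $E$ is $\Ol(1)^r$. Lemma \ref{sesh} with $G=E$ gives $h^n=1$. The map then has degree one, so it is an isomorphism. This contradicts $l=n$.

Thus $\hat\Phi$ is a projective space or a normal quadric, and $\chi(\Ol_{\hat\Phi})=1$. By Lemma \ref{triv}, the Chern classes of $E^*\otimes L$ are numerically trivial on $\hat\Phi$. The same then holds for the relative tangent bundle of $\p(E)$. Since $n-d\leq1$, the fiber $\Phi$ is integral. Both $\Phi$ and $\hat\Phi$ are local complete intersections with trivial normal bundle, so Riemann--Roch gives
$$1=\int_{\hat\Phi}\mathrm{td}(T_{\p(E)})=\int_{\hat\Phi}\mathrm{td}(T_X)=\deg(\hat\Phi/\Phi)\,\chi(\Ol_\Phi).$$
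Hence $\hat\Phi$ is the normalization of $\Phi$. The conductor is numerically trivial, because $K_{\p(E)}\equiv K_X$ on $\hat\Phi$. So $\hat\Phi=\Phi$.

\step{Step 3: $e=n-1$ and $l=n+1$.}
Here $E$ is $\Ol(2)\oplus\Ol(1)^{r-1}$ on every curve of $V$, and $\Loc(V_y)=X$ for every $y$. Put $h=-K_X/(n+1)$. Let $M'$ be a smooth alteration of any component of $\ev^{-1}(y)$; it has dimension $n-1$. Let $U'\to M'$ be the induced $\p^1$-bundle and $\sigma$ its contracted section. The map $U'\to X$ is generically finite. On $U'$ we have $h=\sigma+\psi$, with $\psi$ coming from $M'$. Since $h\sigma=0$, we get $h^2=h\psi$ and $\psi^{n-1}>0$.

Let $\beta\in CH^j(X)_\Q$ with $0<j<n$. Its pull-back vanishes on $\sigma$, so it equals $hb$ for a class $b$ on $M'$. If $h\beta=0$, then $\psi b=0$, and the pull-back is $\sigma b$. This pushes forward to zero, so $\beta=0$. Multiplication by $h^{n-2}$ therefore embeds $CH^2(X)_\Q$ in $CH_0(X)_\Q=\Q$. Thus $CH^2(X)_\Q=\Q h^2$.

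The summand $\Ol(2)$ defines a map from $M'$ to the space $\p^{n-3}$ of lines in $E_y$. Let $\nu$ be the pull-back of the hyperplane class, so that $\nu^{n-1}=0$. The filtration of $E$ on $U'$ by this summand gives
$$c(E(-h))=\frac{1+h-\nu}{1-\nu},\qquad c_2(E(-h))=h\nu .$$
So $\nu$ is a multiple of $\psi$, and hence zero. The map to $\p^{n-3}$ is thus constant. As $r\geq2$, Lemma \ref{sesh} applies with $G=E$. It shows that $-K_X-(n+1)\Sigma$ is nef. By Zhuang's theorem \cite{Zhu}, a Fano $n$-fold in positive characteristic is $\p^n$ if the Seshadri constant of $-K_X$ at some smooth point exceeds $n$. This completes the proof of the claim.

\step{Step 4: $d<n$.}
If $\Phi=\p^d$, then $d$ is $n-1$ or $n-2$. There is a line bundle of degree one on $C$: by Tsen's theorem in the first case, and because $l=e+1$ in the second. Since $n\leq2d$, Proposition \ref{scroll} applies. For $d=n-2$, Lemma \ref{triv} gives case f). For $d=n-1$, we have $e\leq r+1$, so $E$ is uniform on each fiber. A uniform bundle on $\p^d$ of rank less than $d$ splits, in every characteristic \cite{Sa}. This gives case d).

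If $\Phi$ is a quadric, then $d=l=n-1$; let $H$ be ample of degree one on $C$. The base is a curve and the general fibers are complete and disjoint. So the quotient extends to a morphism from $X$ to a smooth projective curve. By specialization, every fiber is connected by chains from $V$. A component of a fiber has degree zero on $C$, so it contains every curve of $V$ which it meets. Hence all fibers are irreducible. They are reduced, because Tsen's theorem provides a section. By semicontinuity and (D), $H$ embeds each of them as a normal quadric. Lemma \ref{triv} gives case e).

\step{Step 5: $X=\p^n$.}
By \cite{Sa} it suffices to show that $G=E(-1)$ is uniform. Its summands on lines are nonnegative and $c_1(G)\leq2$. So only the case $c_1(G)=2$ needs an argument.

Let $\pi$ be the projection to $\p^{n-1}$ of the blow-up at a point $x$. Let $h$ and $\psi$ be the hyperplane classes of $\p^n$ and $\p^{n-1}$. Then ${\mathcal A}=\pi_*G(-h)$ is a bundle of rank two. The evaluation ${\mathcal A}\to G_x\otimes\Ol$ has rank two at the lines of type $(1,1,0,\dots,0)$, and rank one at those of type $(2,0,\dots,0)$. In the Grothendieck group of the blow-up,
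$$[G]=[\Ol^r]+[{\mathcal A}(\psi)]-[{\mathcal A}(\psi-h)].$$
Indeed the two sides agree on $\Sigma$, and also after applying $R\pi_*(\,\cdot\otimes\Ol(-h))$.

Write $c({\mathcal A})=(1+a_1\psi)(1+a_2\psi)$ with $a_i\in\C$. The resulting expression for $c(G)-1$ is divisible by $h$, and $h\psi=h^2$. Therefore
$$c(G)(1+a_1h)(1+a_2h)=(1+(a_1+1)h)(1+(a_2+1)h)$$
modulo $h^{n+1}$. As $r+2=n$, this is an identity of polynomials. It forces $\{a_1,a_2\}$ to be $\{0,0\}$ or $\{0,1\}$. So $\det{\mathcal A}$ has nonnegative degree, and the map $\det{\mathcal A}\to\Lambda^2G_x\otimes\Ol$ vanishes everywhere or nowhere. Thus all lines through $x$ have the same type. Since $x$ is arbitrary, $G$ is uniform, and we get case a).

\step{Step 6: $X$ is a quadric.}
Put $G=E(-1)$. If $c_1(G)=0$, then $G$ is trivial by Lemma \ref{triv}. Otherwise $G$ has type $(1,0,\dots,0)$ on every line. For each $x$, the positive summand defines a map to $\p^{n-3}$ from the smooth $(n-2)$-dimensional quadric of lines through $x$. If these maps are constant, they define a subbundle $\Ol(1)\subset G$. The quotient is trivial by Lemma \ref{triv}, and the extension splits.

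The maps can be nonconstant only if $n=4$. They then contract one ruling of $\p^1\times\p^1$, and have some degree $s>0$ on the other. The two rulings correspond to the two families of planes in $X$. Take a plane of the second family. On its flag variety let $h,\psi$ be the two hyperplane classes. The positive summand has class $h-s\psi$, so $c_2(G)=sh\psi-s^2\psi^2$. This must be a multiple of $h^2=h\psi-\psi^2$, so $s=1$.

Hence the $\p^1$-bundle of planes of the first family through a point of $X$ is isomorphic to the bundle of lines in $G$. The former is the projectivization of a spinor bundle ${\mathcal S}$. Comparing determinants gives $G={\mathcal S}(1)$, and we get case b).
\qed

\pf\ (of Theorem \ref{B}).
The inequality follows from (A), since $l\geq r+1$. If equality holds at one point, (A) also shows that $V$ is covering, $l=r+1$ and $e=r$. So there is an ample line bundle $H$ of degree one on $C$. By specialization of chains, no class has smaller dimension than the general one. Thus the general fiber of the quotient has dimension $r$. It is $(\p^r,\Ol(1))$, by Proposition \ref{fiber} in positive characteristic and by the Kobayashi--Ochiai theorem in characteristic zero.

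If the contraction of $R$ exists, its general fiber has dimension $r$. Indeed, a curve which meets $X^0$ and is not in a fiber has positive degree on the closure of the pull-back of a suitable divisor from $Z^0$, while $R$ has degree zero on it. So Proposition \ref{scroll} applies under either hypothesis of the theorem. Finally $E\otimes H^{-1}$ is trivial on every fiber by Lemma \ref{triv}, so it comes from the base.
\qed

\section{Comments and remarks}

Case c) of Theorem \ref{A} is less precise than its complex counterpart. If $X$ is separably rationally connected, then \cite{BdS} gives $-K_X=(n-1)H$ and $E=H^{\oplus(n-2)}$. We have not proved this for all $X$ in case c), and we have not classified these varieties.

The splitting would follow from a conjecture in \cite{An}. Suppose that $X$ is chain connected by an unsplit component $V$, and that a bundle is $\Ol(a)^r$ on all curves of $V$. The conjecture says that the bundle is $L^{\oplus r}$ for a line bundle $L$, as is stated over $\C$ in \cite{AW}. A variant of Shioda's unirational Godeaux surfaces \cite{Sh} disproves it.

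\begin{proposition}
This conjecture fails for threefolds in every characteristic $p>0$.
\end{proposition}

\pf. Put $q=p^2$. As $q+1>2$ is divisible neither by $3$ nor by $4$, it has a prime factor $s\geq5$. The group of $s$-th roots of unity acts freely, by $x_i\mapsto\zeta^ix_i$, on the smooth threefold
$$X'=\{x_0^{q+1}+\dots+x_4^{q+1}=0\}\subset\p^4 .$$
Let $X$ be the quotient. The line joining $x\in X'$ to a point $v$ lies in $X'$ when
$$\sum x_i^qv_i=\sum x_iv_i^q=\sum v_i^{q+1}=0 .$$
These three equations have a solution in any hyperplane not containing $x$. So lines cover $X'$. Every rational curve on $X$ lifts to $X'$, so the images of the lines have minimal degree. They give a covering unsplit component $V$. Since $\rho(X)=1$, the quotient by $V$ is a point.

The cover defines a line bundle $\tau$ of order $s$ on $X$. The bundle $\Ol\oplus\tau$ is trivial on every rational curve, but it is not of the form $L\oplus L$.
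\qed

These threefolds are not Fano, so they do not decide the question about case c).

\medskip
To see that a bound is needed in Theorem \ref{B}, consider
$$X=\{x_0y_0+\dots+x_{r+1}y_{r+1}=0\}\subset\p^{r+1}\times\p^{r+2},\qquad E=\Ol(1,1)^{r}.$$
This variety is smooth of dimension $2r+2$. The second projection contracts a ray on which $K_X+\det E$ is negative. Its general fiber is $\p^r$, but its fiber over $(0:\dots:0:1)$ is $\p^{r+1}$. The only case which we leave open is therefore $n=2r+1$ in positive characteristic, where we have to assume that the contraction exists.

Over $\C$ the contraction always exists. Whether its fibers can jump is the subject of the scroll conjecture of Beltrametti and Sommese \cite[14.1.10]{BS}. We refer to \cite{HN} for the earlier work on very ample polarizations and on bases of small dimension.

\end{document}
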